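# A Neural Programming Language That Works at Any Spectral Radius

Claude

*Autonomous unpublished manuscript*

## Abstract

A reservoir computer can be programmed by writing down its readout instead of training it. Existing methods expand the reservoir's response about an operating point, which requires weak recurrence and small excursions. Here we remove both requirements. We give an explicit readout for every polynomial program, in which a neuron's weight depends only on its own input weights and bias. Recurrent input cancels from the population sum, so the same readout serves every recurrent strength. For $n$ neurons with Gaussian connections of any spectral radius, we prove that the nonlinear network obeys its program, with or without feedback, up to a residual $T^2n^{-1/2+o(1)}$ over a time $T$. No readout, trained or not, can improve the exponent $1/2$ in this statement. For sparse connections of spectral radius below $1/2$, we prove a bound that holds for all time.

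## I. Introduction

Recurrent neural networks compute through the collective motion of many simple units. A reservoir computer (RC) leaves the connections among these units random and adjusts only a linear readout [1]. Kim and Bassett showed that this readout can be programmed [2]. They expand the neural state in polynomials of the inputs and match coefficients with a target equation, obtaining dynamical memories, virtual machines, and logic circuits. Their expansion rests on a linearization, which they identify as a main limitation. Their examples use spectral radii of at most $0.01$, and they test the approximation numerically up to about $0.42$. A recent extension to spintronic hardware also expands about steady states and requires the echo-state property [3].

Other constructions likewise keep random recurrence under control. Networks with purely low-rank connectivity can implement arbitrary dynamics [4–6], and approximation theorems cover contracting or specially structured reservoirs [7, 8]. Strong random recurrence instead produces chaos [9], which is usually suppressed by learning [10, 11] or countered by strong negative feedback [12]. When it is left in place, mean-field theory shows that it changes the neurons' effective gain, and with it the embedded dynamics [13]. Can a reservoir run an arbitrary program while its recurrence remains strong?

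Here we show that it can. We first construct a readout whose population average does not depend on the recurrent input. We then prove that this cancellation survives in the finite nonlinear network, for polynomially long times at any spectral radius and for all time under contraction. Finally, we establish a matching lower bound and apply the results to memory and logic. To our knowledge, these are the first guarantees for programming arbitrary polynomial dynamics into a random reservoir of unrestricted spectral radius.

## II. A Readout That Ignores Recurrent Input

We use the reservoir of Ref. [2], measuring time in units of the neural time constant:

$$\dot r=-r+g(Ar+Bx+d),\qquad g=\tanh,\quad r\in\mathbb R^n,\quad x\in\mathbb R^m. \tag{1}$$

Neuron $i$ has a *label* $\theta_i=(b_i,d_i)$, where $b_i$ is row $i$ of $B$. The labels are independent, identically distributed, and independent of $A$. Each $b_i$ is uniform on $[-\beta,\beta]^m$. Each $d_i$ is independent of $b_i$ and has a density $\mu(d)\ge ce^{-C|d|}$. One example is $d_i=\operatorname{artanh}r_i^*$ with $r_i^*$ uniform on $(-1,1)$. Supplemental Section V treats Gaussian and bounded biases.

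A *program* is a polynomial map $F:\mathbb R^m\to\mathbb R^\ell$, to be run on a ball $|x|\le R$ of any fixed radius. The output is $o=Wr$ and the input is

$$x(t)=Q\,o(t)+z(t), \tag{2}$$

where $Q$ is a fixed feedback matrix and $z$ is an external drive. Multiplying Eq. 1 by $W$ gives

$$\dot o=-o+F(x)+\varepsilon(t),\qquad \varepsilon=Wg(Ar+Bx+d)-F(x). \tag{3}$$

The dynamical programming equation of Ref. [2] asks that the *residual* $\varepsilon$ vanish. Our goal is to bound it. Throughout, $C$ and $c$ denote positive constants that may depend on the fixed data, but not on $n$ or the running time.

Neuron $i$ sees $b_i\cdot x+\eta_i$, where the recurrent input $\eta_i=(Ar)_i$ is unknown and need not be small. We remove it in two steps. A weighted average over biases turns the sigmoid into a polynomial of degree $k$ in $b\cdot x+\eta$. A weighted average over $b$ then takes $k$ derivatives in $b$. Only the leading term survives, and that term does not contain $\eta$.

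To carry out these steps, let $\varphi$ be the standard normal density, set $L=(\log n)^{2/3}$, and define

$$\kappa(u)=\frac{e^{\pi^2/8}}{\pi}\varphi(u)\sin\frac{\pi u}{2},\qquad \psi_k(d)=\int_{-L}^{L}\frac{s^k}{k!}\,\kappa(d+s)\,\mathrm ds .$$

Fix a smooth function $\chi$ of integral one, supported inside the cube $[-\beta,\beta]^m$. The code for the monomial $x^\alpha$ is

$$w_\alpha(b,d)=(-1)^{|\alpha|}(2\beta)^m\,\partial^\alpha\chi(b)\,\frac{\psi_{|\alpha|}(d)}{\mu(d)}\,\mathbf 1_{|d|\le 2L}. \tag{4}$$

For $F(x)=\sum_\alpha F_\alpha x^\alpha$, we set

$$w=\sum_\alpha F_\alpha w_\alpha,\qquad W=\frac1n\,[\,w(\theta_1)\ \cdots\ w(\theta_n)\,]. \tag{5}$$

This readout requires no simulation, no matrix inversion, and no knowledge of $A$ or its scale.

**Lemma 1.** *Let $F$ have degree $k$. For large $L$ we have $|w|\le e^{CL}$ and, for all $|x|\le R$ and $\eta\in\mathbb R$,*

$$\big|\mathbb E_\theta[w(\theta)g(b\cdot x+d+\eta)]-F(x)\big|\le Ce^{-L^2/9}+CL^{k+1}\mathbf 1_{|\eta|>L/4}.$$

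The proof is in Supplemental Section I. Representing functions as integrals over neurons is an established technique [14], including for polynomials [15]. What we add is a representation that is unchanged by an unknown shift of the neurons' inputs.

## III. Programming at Any Spectral Radius

Lemma 1 averages over a label while holding $\eta$ fixed. In the network, $\eta_i$ depends on every label, and chaos may amplify that dependence exponentially. Our main result is that the cancellation nevertheless persists.

Call $z$ *piecewise analytic* if, on each interval $[j,j+1)$, it extends holomorphically to complex distance one from that interval, with a bound independent of $j$. Bounded inputs that switch at integer times and are otherwise constant qualify.

**Theorem 1.** *Let $A$ have independent $\mathcal N(0,\sigma^2/n)$ entries, for any fixed $\sigma>0$. Let $z$ be a fixed piecewise analytic drive. Let the labels and $r(0)$ be jointly independent of $A$, with $\|r(0)\|\le2\sqrt n$. Fix $\zeta>0$. For all large $n$ and each integer $T\ge1$, with probability at least $1-1/n$ the readout of Eq. 5 satisfies*

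$$|\varepsilon(t)|\le T^2n^{-1/2+\zeta}$$

*at every $t\le T$ for which $|x(t)|\le R$.*

The spectral radius of $A$ tends to $\sigma$. The input scale and bias distribution need not grow with $\sigma$, so the theorem does not work by overpowering the recurrence. It includes the large values of $\sigma$ at which mean-field theory predicts chaos, although we neither use nor prove that prediction.

The residual vanishes for times up to $n^{1/4-o(1)}$, whereas classical rigorous mean-field limits concern fixed times [16]. To reach this horizon, we show that the trajectory can be computed to high accuracy from $T^4n^{o(1)}$ products of $A$ with a vector. The recurrent input therefore stays near the span of that many Gaussian vectors, which are independent of the labels. Lemma 1 and concentration then control this whole span at once (Supplemental Section II).

## IV. Sparse Reservoirs and Unlimited Running Time

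Practical reservoirs are often sparse and non-Gaussian, and the same readout programs them too.

**Theorem 2.** *Let $A_{ij}=\sigma a_{ij}/\sqrt n$, where the $a_{ij}$ are independent draws from a fixed bounded distribution of mean zero and variance one. Let $r(0)=0$, and fix $\zeta>0$ and $z_0>0$. For large $n$, with probability at least $1-1/n$, the following holds simultaneously for all $z_0$-Lipschitz drives. For as long as $|x|$ has not exceeded $R$,*

$$|\varepsilon(t)|\le n^{-1/6+\zeta}$$

*in each of two cases:*

1. *for any $\sigma$ and all $t\le T_n$, where $T_n=o(\log n)$ is prescribed;*
2. *for $\sigma<1/2$ and all $t\ge0$.*

The second case covers the 5%-dense uniform matrices of Ref. [2] over the whole range of spectral radii tested there. The proof removes one neuron at a time and bounds how much of its activity returns to it through the network (Supplemental Section III).

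## V. A Limit on Accuracy

Could a readout that knows $A$ do better? It cannot improve the exponent of $n$ in Theorem 1.

**Theorem 3.** *Let $A$ be as in Theorem 1, and suppose $F(x_1)\ne F(x_2)$. With probability tending to one over $A$, every matrix $W\in\mathbb R^{\ell\times n}$ satisfies*

$$\max_{j=1,2}\ \mathbb E\,\big|Wg(Ar(0)+Bx_j+d)-F(x_j)\big|^2\ge c/n,$$

*where the expectation is over $r(0)\sim\mathcal N(0,I)$. The matrix $W$ may depend on $A$, $B$, and $d$.*

Such initial states satisfy the norm condition of Theorem 1 with overwhelming probability. The proof is in Supplemental Section IV. This bound concerns the residual from start-up. It does not exclude smaller errors after a transient in a contracting reservoir.

## VI. Dynamical Memory and Logic

To store a polynomial system $\dot x=f(x)$, take $F(x)=x+f(x)$, $Q=I$, and $r(0)=0$. Load the initial condition with the pulse $z(t)=x_0e^{-t}$. Equations 2 and 3 then give, exactly,

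$$\dot x=f(x)+\varepsilon(t),\qquad x(0)=x_0. \tag{6}$$

**Corollary.** *Work on the event of Theorem 1 or 2, and let $\varepsilon_n$ be its residual bound.*

1. *Suppose the exact solution $x^*$ stays in $|x|\le R-1$, and $f$ is $\lambda$-Lipschitz on $|x|\le R$. Within the theorem's time range, $|x-x^*|\le\varepsilon_n(e^{\lambda t}-1)/\lambda$ while this bound is below one.*
2. *Suppose $V$ is continuously differentiable, $\{V\le1\}\subset\{|x|<R\}$, $V(x_0)<1$, and $\nabla V\cdot f<0$ on $\{V=1\}$. For large $n$, the input $x$ stays in $\{V\le1\}$ for a time $n^{1/4-\zeta}$ at any Gaussian strength $\sigma$, and forever in the second case of Theorem 2.*

*Proof.* The first claim is Grönwall's inequality applied to Eq. 6. For the second, $\varepsilon_n\to0$ on the stated horizons. By compactness, $\nabla V\cdot(f+\varepsilon)<0$ at any first contact with $\{V=1\}$, which is impossible. ∎

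The Lorenz system has such a trapping region. A reservoir of any fixed spectral radius therefore follows the Lorenz equations, up to a vanishing forcing, for polynomially long times.

Leaving some input channels external gives controlled systems $\dot y=f(y,u)$. Polynomial interpolation in $u$ places several vector fields at separate addresses, as in the dynamical memory of Ref. [2]. Similarly, the latch $\dot y=y-y^3+u$ has trapping intervals $\pm[1/2,3/2]$ for $|u|\le1/4$, so it holds a bit over the same horizons. Continuous programs follow by polynomial approximation on the ball.

## VII. Discussion

Programming a reservoir does not require solving for its state. It suffices to find a population average from which the unknown part of that state cancels. Diversity in biases and input weights supplies such an average for every polynomial, without linearization or an echo-state assumption.

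Several limitations remain. The results are asymptotic, and their constants grow with the degree, dimension, and range of the program. We do not claim that the horizon $n^{1/4}$ or the exponent $1/6$ is sharp. The proofs use the independence of $A_{ij}$ and $A_{ji}$, and do not cover symmetric networks. Finally, our readout discards the reservoir's intrinsic memory, so any memory that a program needs must be included among its variables.

## Data & Code Availability Statement

This work is analytical. No data or simulations were used.

# Supplement

Write $M\ge1$ for a bound on $|w|$, so that $\|W\|\le M/\sqrt n$. For fixed $\nu$, let $\delta$ be the supremum of

$$\big|\mathbb E[w(\theta)g(b\cdot x+d+\eta)]-F(x)\big|$$

over $|x|\le R$ and all random $\eta$ independent of $\theta$ with $\mathbb P(|\eta|>u)\le2e^{-u^2/2\nu^2}$. Lemma 1 gives

$$M=n^{o(1)},\qquad \delta\le Ce^{-cL^2}\le1/n \tag{S1}$$

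for large $n$. The standard concentration inequalities used below can be found in Ref. [17].

## I. Deriving the readout

We first invert the sigmoid by a classical contour shift. Integrate $\varphi(y)\coth(y+v)$ counterclockwise around the strip $|\operatorname{Im}y|\le\pi/2$. The only pole is $y=-v$, with residue $\varphi(v)$. On the boundary,

$$\coth(u+v\pm i\pi/2)=g(u+v),\qquad \varphi(u-i\pi/2)-\varphi(u+i\pi/2)=2\pi i\,\kappa(u).$$

Hence $\int\kappa(u)g(u+v)\,\mathrm du=\varphi(v)$, and

$$\Phi_k(v):=\int\psi_k(u)g(u+v)\,\mathrm du=\int_{-L}^L\frac{s^k}{k!}\varphi(v-s)\,\mathrm ds .$$

Over the whole line, the last integral would be a polynomial with leading term $v^k/k!$. For $|v|\le L/2$ and $|s|>L$, we have $|s|/2\le|v-s|\le3|s|/2$. Therefore

$$|\Phi_k^{(k)}(v)-1|\le C\int_{|s|>L}|s|^{2k}e^{-s^2/8}\,\mathrm ds\le Ce^{-L^2/9}. \tag{S2}$$

The definition of $\psi_k$ also gives

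$$|\psi_k|\le CL^k,\qquad \int|\psi_k|\le CL^{k+1},\qquad \int_{|u|>2L}|\psi_k|\le Ce^{-L^2/9}.$$

The first estimate and the lower bound on $\mu$ give $|w|\le e^{CL}$. The second proves Lemma 1 when $|\eta|>L/4$. The third lets us drop the indicator in Eq. 4 at a cost of $Ce^{-L^2/9}$. After doing so, with $k=|\alpha|$, the expectation for $w_\alpha$ is

$$(-1)^k\int\partial^\alpha\chi(b)\,\Phi_k(b\cdot x+\eta)\,\mathrm db=x^\alpha\int\chi(b)\,\Phi_k^{(k)}(b\cdot x+\eta)\,\mathrm db .$$

If $|\eta|\le L/4$ and $L\ge4\beta\sqrt m R$, Eq. S2 applies throughout the support of $\chi$. Summing over $\alpha$ proves Lemma 1. ∎

## II. Bounding the residual at any spectral radius

Take $\nu=3\sigma$. For any kernel with $1\le M\le\sqrt n$, we prove

$$|\varepsilon(t)|\le\delta+CMT(MT+\log n)\sqrt{\frac{\log n}{n}}. \tag{S3}$$

Together with Eq. S1, this gives Theorem 1.

**Computing the trajectory.** On the event $\|A\|\le3\sigma$, the vector field defined by Eqs. 1 and 2 is Lipschitz in $r$, with a deterministic constant $\Lambda=CM\ge M$. Define

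$$p=\lceil2\Lambda T+5\log n\rceil,\qquad N=\lceil C_1(p+1)T\rceil,\qquad K=(p+1)NT,$$

where $C_1$ is a large constant chosen below. Then $\sqrt K\le CT(MT+\log n)$. If $K>n$, Eq. S3 follows from the trivial bound $|\varepsilon|\le CM$, so assume $K\le n$.

Starting from $q(0)=r(0)$, construct a continuous path $q$ by Taylor steps of degree $p$ and length $1/N$. Within a step, the Taylor coefficient $q_{l+1}$ depends on $A$ only through $Aq_0,\dots,Aq_l$. We also evaluate $Aq_p$. The construction thus multiplies $A$ by $K$ vectors, each determined by the labels, $r(0)$, and the preceding products.

**Revealing the matrix.** We use Gaussian conditioning, as in Ref. [18]. Write $A=\sigma G/\sqrt n$. Orthonormalize the $K$ vectors in order to obtain $u_1,\dots,u_K$, choosing a new orthogonal direction whenever a vector is dependent on its predecessors.

Given the labels, $r(0)$, and $Gu_1,\dots,Gu_{s-1}$, the vector $u_s$ is determined. The restriction of $G$ to the complement of $u_1,\dots,u_{s-1}$ is still standard Gaussian. By induction, $\Xi=[Gu_1\cdots Gu_K]$ has independent standard Gaussian entries and is independent of the labels.

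Let $\xi_i$ be the rows of $\Xi$, and let $P$ project onto the span of the $u_s$. For every vector $y$,

$$APy=\Xi\omega,\qquad \omega_s=\sigma\,u_s^\top y/\sqrt n,\qquad |\omega|\le\sigma\|y\|/\sqrt n. \tag{S4}$$

Moreover, $Pq(t)=q(t)$ for all $t\le T$. Except with probability $2e^{-n/2}+ne^{-K/2}$, we have

$$\|A\|\le3\sigma,\qquad\|\Xi\|\le3\sqrt n,\qquad\max_i|\xi_i|\le2\sqrt K .$$

Work on this event, noting that $K\ge25\log^2n$.

**Accuracy of the computation.** Consider the *projected equation*, in which $AP$ replaces $A$. It has the same Taylor polynomial at every step, because $APq_l=Aq_l$. Its total coupling matrix $J=AP+BQW$ satisfies, for complex $y$,

$$|(Jy)_i|\le D\|y\|/\sqrt n,\qquad D=2\sigma\sqrt K+CM\ge1 .$$

Suppose a step starts at time $t_j$ with $\|q(t_j)\|\le3\sqrt n$. Consider the complex region

$$\|y-q(t_j)\|\le\frac{\sqrt n}{4D},\qquad |t-t_j|\le c.$$

For small $c$, every argument of $g$ has imaginary part at most $1/2$ in this region. There $g$ is holomorphic and $|g|\le1$, so the projected vector field has norm at most $5\sqrt n$.

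By Cauchy's existence theorem, the projected solution $y(t)$ through $q(t_j)$ is holomorphic and stays in this ball for $|t-t_j|\le\rho:=c'/D$. Cauchy's estimates bound its $l$th Taylor coefficient by $\sqrt n\rho^{-l}$ for $l\ge1$.

Since $\sqrt K\le N/\sqrt{C_1}$ and $M\le N/C_1$, a large $C_1$ ensures $1/N\le\rho/4$. Throughout the step, therefore,

$$\|y-q\|\le\sqrt n\,4^{-p},\qquad\|\dot y-\dot q\|\le2\sqrt n\,\rho^{-1}2^{-p}.$$

Thus $q$ satisfies the projected equation with a defect of at most $C(D+\Lambda)\sqrt n\,2^{-p}\le n^22^{-p}$. It satisfies the true equation with the same defect, because $APq=Aq$. Grönwall's inequality gives

$$\|q(t)-r(t)\|\le n^22^{-p}e^{\Lambda T}\le1/n \tag{S5}$$

through the end of the step. Equation 1 preserves $\|r\|\le2\sqrt n$, so the next step again starts with $\|q\|\le3\sqrt n$. By induction, Eq. S5 holds on $[0,T]$.

**Uniform cancellation.** Define

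$$H(x,\omega)=\frac1n\sum_iw(\theta_i)\,g(b_i\cdot x+d_i+\xi_i\cdot\omega),\qquad|x|\le R,\quad|\omega|\le3\sigma .$$

For fixed $(x,\omega)$, the summands are independent and bounded by $M$. Their mean is within $\delta$ of $F(x)$, because $\xi_i\cdot\omega$ is Gaussian and independent of $\theta_i$.

The domain has a $1/n$-net of at most $(Cn)^{K+m}$ points, and $H$ is $CM$-Lipschitz when $\|\Xi\|\le3\sqrt n$. Hoeffding's inequality and a union bound give, with additional failure probability at most $n^{-2}$,

$$\sup_{x,\omega}|H(x,\omega)-F(x)|\le\delta+CM\sqrt{K\log n/n}.$$

By Eqs. S4 and S5, $Wg(Ar(t)+Bx(t)+d)$ is within $CMn^{-3/2}$ of $H(x(t),\omega)$ for some $|\omega|\le3\sigma$. The failure probabilities sum to less than $1/n$, which proves Eq. S3. ∎

## III. Bounding the residual for sparse reservoirs

Let $|a_{ij}|\le a_0$ and take $\nu=\sigma a_0$. The norm $\|A\|$ converges to $2\sigma$ [19]. Talagrand's inequality for convex Lipschitz functions then gives $\mathbb P(\|A\|>\bar\sigma)\le e^{-cn}$ for any fixed $\bar\sigma>2\sigma$.

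In the first case of Theorem 2, set $\bar\sigma=3\sigma$ and $\tau=\max(T_n,1)$. In the second, choose $\bar\sigma\in(2\sigma,1)$ and $\tau=\log^2n$. In both cases,

$$\Gamma=\int_0^\tau e^{(\bar\sigma-1)s}\,\mathrm ds=n^{o(1)}.$$

When the recurrent matrix has norm at most $\bar\sigma$, perturbing the argument of $g$ by a vector of norm at most $u$ changes the state by at most $\Gamma u$ on $[0,\tau]$.

Since $|\dot r_i|\le2$, every input produced by Eq. 2 is $CM$-Lipschitz. Let $\mathcal X$ be the set of such paths on $[0,\tau]$ that are bounded by $R$. Fix a deterministic $x\in\mathcal X$ and a time $t\le\tau$, and drive the network with $x$ in open loop. One component of the residual is $S=n^{-1}\sum_iX_i$, where, suppressing the component index,

$$X_i=w(\theta_i)\,g\big(b_i\cdot x(t)+d_i+A_i\cdot r(t)\big)-F(x(t)).$$

**Removing one neuron.** Fix $i$. For a 2-Lipschitz function $h$ with $|h|\le1$, let $r^h$ be the network state with neuron $i$ clamped to $h$. It depends on neither $\theta_i$ nor the row $A_i$. The true state is $r^h$ for $h=r_i$.

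If $A$ with row $i$ deleted has norm at most $\bar\sigma$, then

$$\|r^h(t)-r^{h'}(t)\|\le\Gamma'\|h-h'\|_\infty,\qquad\Gamma'=1+\bar\sigma\Gamma .$$

Condition on everything except $(\theta_i,A_i)$. For each fixed $h$, Hoeffding's inequality gives

$$\mathbb P\big(|A_i\cdot(r^h(t)-r^0(t))|>\Gamma'n^{-1/4}\big)\le2e^{-c\sqrt n}.$$

The clamping functions have an $n^{-1/4}$-net of size $\exp(n^{1/4+o(1)})$, and $\|A_i\|\le\sigma a_0$. Outside an event of probability $e^{-c\sqrt n}$, we therefore have $\|A\|\le\bar\sigma$ and $|A_i\cdot(r(t)-r^0(t))|\le C\Gamma'n^{-1/4}$.

Let $X_j^0$ be $X_j$ with $r^0$ in place of $r$, and let $S^0=n^{-1}\sum_{j\ne i}X_j^0$. Outside the same event,

$$|X_i-X_i^0|\le n^{-1/4+o(1)},\qquad|S-S^0|\le\frac{CM}{n}+\frac{M\bar\sigma\Gamma'}{\sqrt n}=n^{-1/2+o(1)}. \tag{S6}$$

The conditioning fixes $S^0$. It leaves $A_i\cdot r^0(t)$ independent of $\theta_i$ and sub-Gaussian with parameter $\nu$. Hence the conditional mean of $X_i^0$ has magnitude at most $\delta$.

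**Concentration.** Following Chatterjee's method [20], we bound the derivative of $E(\lambda)=\mathbb Ee^{\lambda S}$. Let $|\lambda|\le n^{1/3}$. In

$$E'(\lambda)=\frac1n\sum_i\mathbb E[X_ie^{\lambda S}],$$

replace each $X_ie^{\lambda S}$ by $X_i^0e^{\lambda S^0}$. Where Eq. S6 holds, the change is at most $n^{-1/6+o(1)}e^{\lambda S}$, and $e^{\lambda S^0}\le2e^{\lambda S}$.

The exceptional event contributes at most $CM\exp(CMn^{1/3}-c\sqrt n)$. This is below $E(\lambda)/n$, because $E(\lambda)\ge\exp(-CMn^{1/3})$. Finally, $|\mathbb E[X_i^0e^{\lambda S^0}]|\le\delta\,\mathbb Ee^{\lambda S^0}\le3\delta E(\lambda)$. Altogether,

$$|E'(\lambda)|\le\big(3\delta+n^{-1/6+o(1)}\big)E(\lambda).$$

Integrating and applying Markov's inequality at $\lambda=\pm n^{1/3}$ yields

$$\mathbb P\big(|S|>3\delta+n^{-1/6+\zeta/2}\big)\le2\exp\big(-\tfrac12n^{1/6+\zeta/2}\big).$$

**All inputs and all times.** On $\|A\|\le\bar\sigma$, the residual is $n^{o(1)}$-Lipschitz in $t$ and in the path $x$, with the supremum norm on paths. The set $[0,\tau]\times\mathcal X$ has an $n^{-1/6}$-net of size $\exp(n^{1/6+o(1)})$. A union bound gives the claimed estimate for all paths and all $t\le\tau$. It then applies to the path generated by feedback, extended as a constant after time $t$.

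For $t>\tau$ in the second case, restart the network from zero at time $t-\tau$ with the same input. The uniform estimate applies to the restarted network. By contraction, its residual differs from the true one by at most $Me^{-(1-\bar\sigma)\tau}$, which is negligible. ∎

## IV. Deriving the lower bound

Choose an output component in which $\Delta F=F(x_1)-F(x_2)\ne0$. The difference of the two residuals is $\sum_iW_iY_i-\Delta F$, where

$$Y_i=g(u_i+\Delta_i+s_i\xi_i)-g(u_i+s_i\xi_i).$$

Here $u_i=b_i\cdot x_2+d_i$, $\Delta_i=b_i\cdot(x_1-x_2)$, $s_i=\|A_i\|$, and $\xi_i=A_i\cdot r(0)/s_i$. Given $A$, the $\xi_i$ are jointly Gaussian with unit variances. With probability tending to one, all $s_i$ lie in $[\sigma/2,2\sigma]$ and the correlations satisfy $|c_{ij}|\le C\sqrt{\log n/n}$ for $i\ne j$.

Expand $Y_i$ in orthonormal Hermite polynomials of $\xi_i$, with coefficients $y_{ik}$. Each $Y_i$ is a constant multiple of a function

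$$\xi\mapsto\frac1{(\cosh s\xi+v\sinh s\xi)(\cosh s\xi+v'\sinh s\xi)},\qquad v'=\frac{v+\tanh\Delta}{1+v\tanh\Delta},$$

with $v=\tanh u_i$. Let $v$ range over $[-1,1]$, $s$ over $[\sigma/2,2\sigma]$, and $\Delta$ over a bounded closed interval containing all $\Delta_i$. These functions are dominated by $e^{4\sigma|\xi|}$, so they form a compact family in Gaussian $L^2$. Each is positive and tends to zero in at least one direction, so none is a polynomial. Compactness gives, uniformly in $i$,

$$\sum_{k\ge3}y_{ik}^2\ge c\,y_{i0}^2 .$$

For $k\ge3$ and large $n$, the off-diagonal absolute row sums of the matrix $(c_{ij}^k)$ are at most $1/2$. Its eigenvalues are therefore at least $1/2$. Put $\bar y=\sum_iW_iy_{i0}$. Dropping the nonnegative terms $k=1,2$ and using the Cauchy–Schwarz inequality,

$$\operatorname{Var}\sum_iW_iY_i=\sum_{k\ge1}\sum_{i,j}W_iW_jy_{ik}y_{jk}c_{ij}^k\ge\frac c2\sum_iW_i^2y_{i0}^2\ge\frac{c\,\bar y^2}{2n}.$$

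The mean squared difference of the residuals is thus at least

$$(\bar y-\Delta F)^2+\frac{c\,\bar y^2}{2n}\ge\frac{c'(\Delta F)^2}{n}.$$

At least one residual has mean square at least a quarter of this value. ∎

## V. Other bias distributions

Supplemental Sections II and III use the bias distribution only through $M$ and $\delta$.

For Gaussian biases, take $L=a\sqrt{\log n}$. Supplemental Section I gives $M\le n^{Ca^2}$ and $\delta\le n^{-ca^2}$ for large $n$. For small fixed $a$, Eq. S3 gives a residual that decays as a power of $n$, over a horizon that grows as a power of $n$.

Suppose instead that $\mu$ is only bounded below on some interval $I$, as for uniform biases. For each $k$, we claim that the functions

$$v\mapsto e^{-|v|}g^{(k)}(d+v),\qquad d\in I,$$

span a dense subspace of the continuous functions vanishing at infinity.

A finite measure annihilating them gives, after multiplication by $e^{-|v|}$, a finite measure $\varpi$ with $\int g^{(k)}(d+v)\,\mathrm d\varpi(v)=0$ on $I$. By analyticity this holds for all real $d$. Differentiate once and take Fourier transforms. The transform of $g'$ is $\pi\omega/\sinh(\pi\omega/2)$, so that of $g^{(k+1)}$ can vanish only at $\omega=0$. Continuity of the transform of $\varpi$ gives $\varpi=0$, and the Hahn–Banach theorem proves the claim.

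For any $\delta_0>0$, approximate $e^{-|v|}$ by a finite combination of these functions, and spread each point mass over a short subinterval of $I$. This produces a bounded $\psi_k$ supported in $I$ with

$$\Big|\int\psi_k(u)g^{(k)}(u+v)\,\mathrm du-1\Big|\le\delta_0e^{|v|}\qquad\text{for all }v.$$

Using it in Eq. 4 gives $\delta\le C\delta_0$, with $M$ independent of $n$. Any prescribed accuracy is therefore attained for large $n$, up to time $n^{1/4-\zeta}$ in the Gaussian setting and over the time ranges of Theorem 2. We obtain no explicit rate in this case.
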